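\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\uw}{\mathcal{W}}
\newcommand{\Fo}{F_{\circ}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\Crad}{C_{\mathrm{rad}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf Best Constants in the Sobolev Improvement of the Anisotropic Hardy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

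\begin{document}
\maketitle

\begin{abstract}
\noindent For $1<p<n$ and a strongly convex norm $F$, di Blasio, Pisante and Psaradakis proved that the anisotropic Hardy difference dominates an unspecified multiple of a critical Sobolev norm with an optimal logarithmic weight. We study the best multiple, for an arbitrary norm. For every $n\ge2$ and every $1<p<n$ we prove that, after a rescaling of the logarithm depending only on $n$ and $p$, the inequality holds with the sharp Sobolev constant itself. At large logarithmic scales, instead, the best constant is that of the $\Fo$-radial problem, which is explicit when $p\ge2$. For the original weight, the best constant is the smaller of these two values for all $(n,p)$ outside a compact set. The proofs make no quantitative use of the convexity of $F$. They rest on cutting minimizers along level sets, on a loss of flux through the boundary, and on convex symmetrization below a dimension-free pointwise bound.
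\end{abstract}

\section{Introduction}

This paper concerns the best constant in the Sobolev improvement of the Hardy inequality associated with a norm $F$ of $\Rn$, $n\ge2$. Neither smoothness nor strict convexity of $F$ is assumed. We write $\Fo$ for the polar norm and $\uw:=\{\Fo<1\}$ for the Wulff shape, and we fix $1<p<n$, $p'=p/(p-1)$ and $p^*=np/(n-p)$.

Given a bounded domain $\Om\ni0$, put $R_\Om:=\sup_\Om\Fo$ and $\beta:=(n-p)/p$. The Hardy difference
\[
 I_{p,F}[u]:=\int_\Om F^p(\nabla u)\,\dd x-\beta^p\int_\Om\frac{|u|^p}{\Fo^p}\,\dd x
\]
is nonnegative, and $\beta^p$ is the largest constant with this property. The search for remainder terms was started by Brezis and V\'azquez \cite{BV}. At the critical Sobolev exponent it leads to
\begin{equation}\label{HS}
 I_{p,F}[u]\ge C\bigg(\int_\Om|u|^{p^*}\Big(L+\log\frac{R_\Om}{\Fo}\Big)^{-1-p^*/p}\dd x\bigg)^{p/p^*},
 \qquad u\in C^1_c(\Om).
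\end{equation}
We call $L>0$ the \emph{scale}, and denote the best constant in \eqref{HS} by $C_\Om(L)$. The usual weight $X_1(t):=(1-\log t)^{-1}$ corresponds to $L=1$.

In the Euclidean case, \eqref{HS} is due to Filippas and Tertikas \cite{FT} for $p=2$, and to Gkikas and Psaradakis \cite{GP} for $1<p<n$, in answer to a question of \cite{BFT}. For $p=2$, Adimurthi, Filippas and Tertikas \cite{AFT} computed
\begin{equation}\label{AFT}
 C_\Om(L)=S_n\min\Big\{L,\frac1{n-2}\Big\}^{2-2/n},
\end{equation}
where $S_n$ is the Sobolev constant; further sharp results for $p=2$ are in \cite{BT}. In the anisotropic case, di Blasio, Pisante and Psaradakis \cite[Theorem~1.1]{BPP} recently showed that $C_\Om(1)\ge C(n,p,F)>0$ for strongly convex norms of class $C^2$, and that the power of the logarithm is optimal. Their argument does not identify the constant. We know of no published value of $C_\Om(L)$ for $p\ne2$, or for a norm not induced by a scalar product.

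Two families of test functions bound $C_\Om(L)$ from above. Functions concentrating near a point where $\Fo=R_\Om$ give the bound $S_{n,p,F}L^{2-p/n}$, where
\[
 S_{n,p,F}:=n(p'\beta)^{p-1}\bigg(\frac{n|\uw|\,\Gamma(n/p)\Gamma(n/p')}{p'\,\Gamma(n)}\bigg)^{p/n}
\]
is the best constant in $\int F^p(\nabla u)\,\dd x\ge S\|u\|_{p^*}^p$ (see \cite{Ta,AFLT}). On $\uw$, the $\Fo$-radial functions give the bound
\[
 \Crad(L):=(n|\uw|)^{p/n}\inf_{0\ne f\in C^1_c((0,1))}
 \frac{\int_0^1\big(|f'|^p-\beta^pr^{-p}|f|^p\big)r^{n-1}\,\dd r}
 {\big(\int_0^1|f|^{p^*}(L-\log r)^{-1-p^*/p}\,r^{n-1}\,\dd r\big)^{p/p^*}} .
\]
The natural extension of \eqref{AFT} is therefore
\begin{equation}\label{conj}
 C_\uw(L)=\min\big\{S_{n,p,F}\,L^{2-p/n},\ \Crad(L)\big\}.
\end{equation}
Our main result establishes the first branch of \eqref{conj} at small scales, in the whole range of exponents.

\begin{theorem}\label{small}
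Let $n\ge2$ and $1<p<n$. There exists $L_-=L_-(n,p)\in(0,1]$ such that, for every norm $F$, every bounded domain $\Om\ni0$ and every $0<L\le L_-$,
\begin{equation}\label{sharpS}
 I_{p,F}[u]\ge S_{n,p,F}\bigg(\int_\Om|u|^{p^*}X_1^{1+p^*/p}\Big(\big(\Fo/R_\Om\big)^{1/L}\Big)\,\dd x\bigg)^{p/p^*},
 \qquad u\in C^1_c(\Om).
\end{equation}
The constant $S_{n,p,F}$ is sharp; equivalently, $C_\Om(L)=S_{n,p,F}L^{2-p/n}$.
\end{theorem}

Since $LX_1(t)\le X_1(t^{1/L})\le X_1(t)$, the weight in \eqref{sharpS} is equivalent to the optimal weight of \cite{BPP}, and its supremum is still $1$. Thus the sharp Hardy and Sobolev constants hold simultaneously, for every norm.

To describe the second branch, set
\[
 B_{n,p,F}:=\frac{2n\,\beta^{p-2}}{p'(n-p)}\bigg(\frac{n|\uw|\,\beta\,\Gamma(n/p)^2}{\Gamma(2n/p)}\bigg)^{p/n}.
\]

\begin{theorem}\label{large}
Let $n\ge2$ and $1<p<n$. There exists $L_+=L_+(n,p)$ such that $C_\Om(L)\ge\Crad(L)$ for every norm $F$, every bounded domain $\Om\ni0$ and every $L\ge L_+$. Equality holds if $p\ge2$ or $\Om=\uw$. Moreover, for every $L>0$,
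\[
 \Crad(L)=B_{n,p,F}\quad\text{if }p\ge2,\qquad \Crad(L)<B_{n,p,F}\quad\text{if }1<p<2 .
\]
\end{theorem}

Finally, we return to the weight of \cite{BPP}, with no change of scale.

\begin{theorem}\label{unit}
There exist absolute constants $n_0$ and $\e_0>0$ with the following property. Let $1<p<n$ and assume that
\[
 n\ge n_0,\qquad\text{or}\qquad p\le1+\e_0,\qquad\text{or}\qquad p\ge n-\e_0 .
\]
Then, for every norm $F$ and every bounded domain $\Om\ni0$,
\[
 C_\Om(1)\ge\min\{S_{n,p,F},\Crad(1)\},
\]
with equality if $p\ge2$ or $\Om=\uw$. In particular, $C_\Om(1)=\min\{S_{n,p,F},B_{n,p,F}\}$ when $p\ge2$.
\end{theorem}

Both values occur, since $B_{n,p,F}\le S_{n,p,F}$ for $2\le p\le n/2$, while $S_{n,p,F}/B_{n,p,F}\to0$ as $p\to n$. These results fall short of \eqref{conj} in full. In general we leave it open for $L_-<L<L_+$; at $L=1$ we leave it open for finitely many dimensions, with $p$ in a compact subinterval of $(1,n)$. The thresholds are not computed, and our $n_0$ is very large.

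The proof of \eqref{AFT} uses the splitting of a quadratic energy into radial and angular parts, which is not available here. The convexity inequalities of \cite{BPP} cannot replace it, because they lose constants. We work instead with a minimizer, which exists whenever the asserted inequality fails. At small scales it concentrates at the boundary. A Hopf-type estimate shows that flux leaves through the boundary at every dyadic depth, and this gives a level at which the concentrating part can be detached without loss. At large scales the difficulty is that symmetrization decreases the right-hand side of \eqref{HS}. We show that the gain in the Hardy term compensates for this below an explicit barrier, and that the minimizer lies below that barrier. Theorem~\ref{unit} also requires a way of joining the two regimes which preserves both sharp constants.

Section~\ref{sec:prelim} contains the notation, the radial problem and the common tools. Theorems~\ref{small}, \ref{large} and \ref{unit} are proved in Sections~\ref{sec:small}, \ref{sec:large} and \ref{sec:unit}.

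\section{Preliminaries}\label{sec:prelim}

We first rewrite the problem in variables in which most constants become absolute. We then collect the estimates used in the three proofs.

\subsection{Notation and basic facts}

By extension, scaling and density, lower bounds for $C_\Om(L)$ need only be proved for $\Om=\uw$ and $0\le u\in W^{1,p}_0(\uw)$. Our bounds have the form $c(n,p,L)|\uw|^{p/n}$, so they are preserved by linear changes of variables and by limits of norms. By approximation and John's theorem we may thus assume that $F$ is smooth away from $0$ and strongly convex, that $n|\uw|=1$, and that $F$ is comparable to $|\cdot|$ with constants depending only on $n$. ``Radial'' will mean $\Fo$-radial. We denote by $u^\star$ the convex symmetrization of $u$, that is, its radial nonincreasing rearrangement. It satisfies the Hardy--Littlewood inequality and the P\'olya--Szeg\H{o} inequality $\int F^p(\nabla u^\star)\,\dd x\le\int F^p(\nabla u)\,\dd x$; see \cite{AFLT}.

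Set
\[
 m:=\frac np=1+\beta,\qquad q:=\frac{p^*}p=1+\frac1\beta,\qquad\kappa:=1+\frac1q=2-\frac pn .
\]
Write $x=r\theta$ with $r=\Fo(x)$ and $\theta\in\partial\uw$, and let
\[
 s:=-\beta\log r,\qquad \dd\nu:=\beta r^{-n}\dd x=\dd s\,\dd\mu(\theta),
\]
where $\mu$ is a probability measure on $\partial\uw$. Integrals in which no measure is shown are taken with respect to $\nu$. To a function $u\ge0$ we associate
\[
 w=w_u:=e^{-s}u,\qquad G=G_u:=\beta^{-1}r^{1+\beta}F(\nabla u).
\]
Since $F(\nabla r)=1$ and $|x\cdot\xi|\le rF(\xi)$, for $\eta=\eta(s)\ge0$ we have
\begin{equation}\label{basic}
 |w+\partial_sw|\le G,\qquad G_{\eta u}\le\eta G+|\eta'|w ,
\end{equation}
and the first inequality is an equality for radial $u$. For a weight $K=K(s)$ put
\[
 \cI[u]:=\int(G^p-w^p)=\beta^{1-p}I_{p,F}[u],\qquad \cN_K[u]:=\Big(\int Kw^{p^*}\Big)^{1/q},
\]
and note that $w^{p^*}\dd\nu=\beta u^{p^*}\dd x$. With $\ell:=\beta L$, inequality \eqref{HS} becomes
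\[
 \cI[u]\ge\beta^{2-p}C\,\cN_{(\ell+s)^{-1-q}}[u].
\]
The values $C=S_{n,p,F}L^\kappa$ and $C=B_{n,p,F}$ correspond to $\beta^{2-p}C=\sS\ell^\kappa$ and $\beta^{2-p}C=\sB$, where
\[
 \sS:=pq\,(p')^{p-1}\Big(\frac{\beta\,\Gamma(m)\Gamma(n-m)}{p'\,\Gamma(n)}\Big)^{1/m},\qquad
 \sB:=\frac{2q}{p'}\Big(\frac{\beta\,\Gamma(m)^2}{\Gamma(2m)}\Big)^{1/m}.
\]
The Sobolev inequality reads
\[
 \cD[u]:=\int G^p-\sS\,\cN_1[u]\ge0 .
\]
Bliss' inequality \cite{Bl} states that, if $\psi(0)=0$,
\begin{equation}\label{bliss}
 \frac2{p'}\int_0^\infty\psi'^2\,\dd s\ge\sB\Big(\int_0^\infty|\psi|^{2q}s^{-1-q}\,\dd s\Big)^{1/q},
\end{equation}
with equality for $\psi_0(s):=s(1+s^{1/\beta})^{-\beta}$.

\begin{lemma}\label{lem-const}
We have $1\le\sS\le4$, $\ \sB\le4/p'$ and $\sS\ge\frac12(p')^{p-1}\sB$.
\end{lemma}

\begin{proof}
For radial $u$, \eqref{basic} gives $w(s)\le\int_{-\infty}^se^{\sigma-s}G(\sigma)\,\dd\sigma$. All Lebesgue norms of this kernel are at most $1$, so $\sS\ge1$ by Young's convolution inequality. H\"older's inequality also gives, for later use,
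\begin{equation}\label{radsup}
 w(s)^p\le\int_{-\infty}^sG^p\,\dd\sigma .
\end{equation}
The function $U:=\min\{1,e^{p's}\}$ on $\Rn$ has $\int G_U^p=(p')^{p-1}\le e$ and $\int w_U^{p^*}=1/q$, so $\sS\le eq^{1/q}\le4$. Testing \eqref{bliss} with $\min\{s,1\}$ gives $\sB\le\frac2{p'}(q/2)^{1/q}\le4/p'$. The last claim follows from $\Gamma(2m)/\Gamma(m)\ge m^m$ and $\Gamma(n)/\Gamma(n-m)\le n^m$, which hold by log-convexity.
\end{proof}

\subsection{Hardy-type inequalities}

Let $\cL:=G^p-w^p-\partial_s(w^p)$. Then $\int\cL=\cI[u]$ and, by \eqref{basic},
\begin{equation}\label{lagr}
 \cL\ge G^p-pw^{p-1}G+(p-1)w^p\ge0 .
\end{equation}
We write $M(s):=\int_{\partial\uw}w^p(s,\theta)\,\dd\mu$ and $Q_y:=\{y<s<y+1\}$.

\begin{proposition}\label{prop-rough}
There is an absolute constant $A\ge1$ such that, for $0\le u\in W^{1,p}_0(\uw)$ and $y\ge0$,
\begin{gather}
 M(y)+\int_{Q_y}G^p+\Big(\int_{Q_y}w^{p^*}\Big)^{1/q}\le Ap'(1+y)\,\cI[u],\label{local}\\
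 \int\frac{w^p}{(1+s)^2}+\cN_{(1+s)^{-1-q}}[u]\le Ap'\,\cI[u].\label{global}
\end{gather}
\end{proposition}

\begin{proof}
Where $z:=\partial_sw/w>0$ we have
\[
 \cL\ge w^p\big((1+z)^p-1-pz\big)\ge\frac{w^p(pz)^2}{2p'(1+pz)} .
\]
Hence $\partial_s(w^p)\le\e w^p+4p'\cL/\e$ for $0<\e\le1$. Taking $\e=1/(2+2s)$ and integrating, we get
\[
 M(y)\le8p'(1+y)^{1/2}\int_{\{s<y\}}(1+s)^{1/2}\cL .
\]
Thus $M(y)\le8p'(1+y)\cI[u]$ and $\int w^p(1+s)^{-2}\le16p'\cI[u]$. Next, insert in \eqref{lagr} the inequality $pw^{p-1}G\le\vartheta G^p+(p-1)\vartheta^{-1/(p-1)}w^p$ with $\vartheta=1/\min\{p,2\}$. This gives $G^p\le2p'\cL+4w^p$. The Sobolev inequality for $e^{-|s-y|/p}u$, together with $(G+w/p)^p\le e(G^p+w^p)$, now yields
\[
 \Big(\int_{Q_y}w^{p^*}\Big)^{1/q}\le C(a_y+b_y),\qquad a_y:=p'\int e^{-|s-y|}\cL,\quad b_y:=\int e^{-|s-y|}w^p,
\]
with $C$ absolute, and \eqref{local} follows. For $j=0,1,\dots$, each of the quantities $\sum a_j$, $\sup b_j/(1+j)$ and $\sum b_j/(1+j)^2$ is at most $Cp'\cI[u]$. Hence $\sum(1+j)^{-1-q}(a_j+b_j)^q\le(Cp'\cI[u])^q$, which gives \eqref{global}.
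\end{proof}

\subsection{The radial problem and the upper bounds}

\begin{lemma}\label{lem-rad}
\begin{itemize}
\item[(i)] For every $\Om$ and $L$ we have $C_\Om(L)\le\min\{S_{n,p,F}L^\kappa,B_{n,p,F}\}$. If $t(s)/s\to1$ as $s\to\infty$, the infimum of $\cI/\cN_{t^{-1-q}}$ over radial functions is at most $\sB$.
\item[(ii)] If $p\ge2$, $0\le\delta\le1$ and $u$ is radial, then
\[
 \cI[u]\ge\sB\,\cN_{(\delta+s)^{-1-q}}[u]+\delta\int\frac{w^p}{(1+s)^4}.
\]
In particular $\Crad(L)=B_{n,p,F}$.
\item[(iii)] If $1<p<2$, then $\Crad(L)<B_{n,p,F}$.
\end{itemize}
\end{lemma}

\begin{proof}
For the first bound in (i), concentrate a near-extremal of the Sobolev inequality at $x_0\in\Om$ and let $\Fo(x_0)\to R_\Om$. For the others, take $w=\varphi^2(s/T)$ with $\varphi\in C_c^\infty((0,\infty))$, and put $\psi=|\varphi|^p$. As $T\to\infty$ the support shrinks to the origin and, by Taylor's formula,
\[
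 T\int\cL\to\frac2{p'}\int_0^\infty\psi'^2\,\dd s,\qquad
 T\cN_{t^{-1-q}}[u]\to\Big(\int_0^\infty\psi^{2q}s^{-1-q}\,\dd s\Big)^{1/q}.
\]
It remains to let $\psi$ approximate $\psi_0$.

For (ii), put $\psi(s):=\int_0^s\big((w^{p/2})'\big)_+\dd\sigma\ge w^{p/2}$. Since $(1+z)^p-1-pz\ge\frac{p(p-1)}2z^2$ for $z\ge0$, we have $\cL\ge\frac2{p'}\psi'^2$. Let $y(s):=s+\delta s/(1+s)$. Then $y\le s+\delta$, $y'\ge1$ and $1\ge1/y'+\frac\delta2(1+s)^{-2}$. We bound $\int\psi'^2/y'\,\dd s$ by \eqref{bliss} in the variable $y$. For the remaining term we use Hardy's inequality $\int\psi'^2(1+s)^{-2}\dd s\ge\frac94\int\psi^2(1+s)^{-4}\dd s$.

For (iii), take $w=\psi_0(s/T)^{2/p}$. This is allowed, since a smooth cutoff $\chi^2(s/T')$ changes $\int\cL$ and $\cN$ by $o(1)$ as $T'\to\infty$. For $z\ge0$ we now have $(1+z)^p-1-pz\le\frac{p(p-1)}2z^2-c_pz^3\one_{\{z\le1\}}$ with $c_p>0$. On $[2,T]$ we have $1/(2s)\le w'/w\le1$ and $w^p\ge4^{-\beta}(s/T)^2$. Therefore
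\[
 T\int\cL\le\frac2{p'}\int_0^\infty\psi_0'^2\,\dd s-c\,\frac{\log(T/2)}T .
\]
On the other hand, $T\cN_{(\ell+s)^{-1-q}}[u]$ differs from its limit by $O(1/T)$, because $\psi_0^{2q}s^{-2-q}$ is integrable. So the quotient is below $\sB$ for large $T$.
\end{proof}

In view of this lemma, only the lower bounds in the three theorems remain to be proved.

\subsection{The Sobolev deficit and minimizers}

The idea of adding a constant to obtain a Sobolev remainder is due to Brezis and Lieb \cite{BL}. The change of variable in part (ii) below is a truncated version of the one used by Ioku \cite{Io}.

\begin{lemma}\label{lem-def}
Let $0\le v\in W^{1,p}_0(\uw)$.
\begin{itemize}
\item[(i)] If $v$ vanishes outside a set $\Sigma$ and $\lambda\ge0$, then
\[
 \sS\Big(\int_\Sigma w_{v+\lambda}^{p^*}\Big)^{1/q}\le\int G_v^p+e\lambda^p\big(n|\Sigma|\big)^{1/q}.
\]
\item[(ii)] For $\sigma\ge0$, let $\lambda(\sigma)$ be the value of $v^\star$ on $\{s=\sigma\}$ and let $E(\sigma):=\int_{\{v\le\lambda(\sigma)\}}G_v^p$. Then
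\[
 e^{-p\sigma}\lambda(\sigma)^p\le E(\sigma)\le p'e^{p'\sigma}\cD[v].
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply the Sobolev inequality to $v^\star+\lambda U(\cdot/\rho)$, where $\rho^n=n|\Sigma|$ and $U$ is as in Lemma~\ref{lem-const}. The first bound in (ii) follows from \eqref{radsup} and the P\'olya--Szeg\H{o} inequality for $\min\{v,\lambda(\sigma)\}$.

In the variable $z=e^{p's}$, the energy $\int G^p$ of a radial function $f$ is $(p')^{p-1}\int|f_z|^p\dd z$. Let $z_0=e^{p'\sigma}$. Define $f(z):=v^\star(1+z-z/z_0)$ for $0\le z\le z_0$, and $f:=v^\star$ for $z>z_0$. Then $f\ge v^\star$. We apply the Sobolev inequality on $\Rn$ to $f$, and the P\'olya--Szeg\H{o} inequality to $\min\{v,\lambda(\sigma)\}$ and $(v-\lambda(\sigma))_+$. This gives
\[
 \sS\,\cN_1[v]\le\int G_v^p-\big(1-(1-1/z_0)^{p-1}\big)E(\sigma).
\]
The coefficient of $E(\sigma)$ is at least $\min\{1,p-1\}/z_0\ge1/(p'z_0)$.
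\end{proof}

Write $\Delta_{p,F}u:=\Div\big(F^{p-1}(\nabla u)\nabla F(\nabla u)\big)$. By Serrin's theorem \cite{Se}, nonnegative solutions of $-\Delta_{p,F}u=Vu^{p-1}$ with $V\in L^k$, $k>n/p$, are continuous and satisfy Harnack's inequality on compact subsets of the domain. The constant depends only on $n,p,k,\|V\|_k$ and the two sets. For bounded $V$ it is locally uniform in $p\in(1,\infty)$, since the iteration can be run with the Sobolev exponent $np/(n-1)$.

For $0\le\delta\le1/(2Ap')$ we set
\[
 P:=\delta(1+s)^{-4},\qquad \cI_\delta[u]:=\cI[u]-\int Pw^p .
\]
By \eqref{global}, $\cI_\delta\ge\frac12\cI$.

\begin{lemma}\label{lem-min}
Let $K$ be positive, continuous and nonincreasing on $[0,\infty)$, and let $\Lambda\le\sS K(0)^{-1/q}$. Suppose that the inequality $\cI_\delta\ge\Lambda\cN_K$ fails. Then for all large $T$ there is a bounded, continuous, positive $u\in W^{1,p}_0(\{0<s<T\})$ with $\cN_K[u]=1$, $c:=\cI_\delta[u]\in(0,\Lambda)$ and
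\begin{equation}\label{EL}
 -\Delta_{p,F}u=\beta^pr^{-p}\big(1+P+cKw^{p^*-p}\big)u^{p-1}\qquad\text{in }\{0<s<T\}.
\end{equation}
\end{lemma}

\begin{proof}
The origin has zero $p$-capacity, so for large $T$ the infimum $c$ of $\cI_\delta/\cN_K$ on the annulus is below $\Lambda$. By \eqref{local}, $c>0$ and normalized minimizing sequences are bounded in $W^{1,p}_0$. Let $u\ge0$ be a weak limit and $J:=\cN_K[u]^q$. By Lions' lemma \cite{Li}, the lost $L^{p^*}$-mass consists of atoms, each carrying at least the energy prescribed by the Sobolev inequality. Hence
\[
 c\ge cJ^{1/q}+\sS K(0)^{-1/q}(1-J)^{1/q},
\]
which forces $J=1$. So $u$ is a minimizer and solves \eqref{EL}. Boundedness is the standard regularity for critical growth \cite{Tr,GV}. Continuity and positivity then follow from \cite{Se}.
\end{proof}

\section{Small scales: proof of Theorem~\ref{small}}\label{sec:small}

In this section $C$ and $c_*$ denote positive constants depending only on $n$ and $p$. Let $L,\ell\le1$ and $K:=(1+s/\ell)^{-1-q}$. We must show that $\cI\ge\sS\cN_K$ when $L$ is small. If not, Lemma~\ref{lem-min} with $\delta=0$ gives $u$ with $\cN_K[u]=1$ and $\cI[u]<\sS$. Put $h:=1-r$. In the layer $\{0<h<1/2\}$ we have
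\begin{equation}\label{eqV}
 -\Delta_{p,F}u=Vu^{p-1},\qquad0\le V\le C(1+u^{p^*-p}).
\end{equation}
The proof has three steps. We find a range of depths at which $u$ is regular, we select among them a good place to cut, and we apply the Sobolev inequality to the part cut off. Parameters are fixed in the following order: a small $\eta\in(0,1)$, a large integer $N$, a small $\e\le\eta$, and finally a small $L$.

\medskip\noindent\emph{Step 1: regular depths.} Choose $d>0$ with $\int_{\{h>d\}}Kw^{p^*}=\eta$. As $L\to0$, the ratio $K/(1+s)^{-1-q}$ tends to zero uniformly away from $s=0$. So \eqref{global} shows that $d\to0$, uniformly in $F$ and $u$. Also $\int_{\{h<1/2\}}u^{p^*}\dd x\le C$. By the pigeonhole principle, for small $L$ there is $\rho_0\in[d,C(N,\e)d]$ such that, with $\rho_j:=4^j\rho_0$, we have $\rho_{N+1}<1/2$ and
\[
 \int_{\{\rho_0<h<\rho_{N+1}\}}u^{p^*}\dd x\le\e .
\]
In a Wulff ball inside this layer, test \eqref{eqV} with $\zeta^pu^{1+p^*-p}$, where $\zeta$ is a cutoff. For small $\e$ the critical term is absorbed by the H\"older and Sobolev inequalities. This gives scale-invariant interior bounds for $u$ in $L^{qp^*}$, and hence for $V$ in $L^{qn/p}$. So Harnack's inequality holds in such balls with a constant depending only on $n$ and $p$.

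For $1\le j\le N$ let $\lambda_j:=\max_{\{h=\rho_j\}}u>0$, attained at $(1-\rho_j)\theta_j$. Then $u\ge\lambda_j/C$ on $(1-\rho_j)\theta_j+\frac58\rho_j\uw$, and in particular
\begin{equation}\label{lamsmall}
 \lambda_j^{p^*-p}\rho_j^p=(\lambda_j^{p^*}\rho_j^n)^{p/n}\le C\e^{p/n}.
\end{equation}
Choose $\Gamma_j\subset\{\theta\in\partial\uw:\Fo(\theta-\theta_j)\le\rho_j/8\}$ with $\mu(\Gamma_j)=c(n)\rho_j^{n-1}$. For $\theta\in\Gamma_j$ put $x_\theta:=(1-\rho_j)\theta$. The Wulff ball $x_\theta+\rho_j\uw$ lies in $\uw$ and touches $\partial\uw$ at $\theta$, and $u\ge\lambda_j/C$ on $x_\theta+\frac12\rho_j\uw$. Between these two balls we compare $u$ with a multiple of the $\Delta_{p,F}$-harmonic function $(\rho_j/\Fo(x-x_\theta))^{p'\beta}-1$. We obtain, with $c_*\le1$,
\begin{equation}\label{hopf}
 u((1-h)\theta)\ge c_*\lambda_j\,h/\rho_j,\qquad0<h\le\rho_j,\quad\theta\in\Gamma_j .
\end{equation}
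Now define
\[
 v_j:=(u-\lambda_j)_+\one_{\{h<\rho_j\}},\qquad u_j:=u-v_j,\qquad E_j:=\cI[u_j].
\]
Both functions belong to $W^{1,p}_0(\uw)$, and at almost every point one of their gradients vanishes. By \eqref{local} and the one-dimensional Hardy inequality along rays,
\begin{equation}\label{Ej}
 \int_{\{h<1/2\}}\Big(F^p(\nabla u_j)+\frac{u_j^p}{h^p}\Big)\dd x\le CE_j,
 \qquad\text{so that}\qquad|\{v_j>0\}|\le C\frac{\rho_j^pE_j}{\lambda_j^p}.
\end{equation}

\medskip\noindent\emph{Step 2: choice of the cut.} We claim that
\begin{equation}\label{goodcut}
 \lambda_j^p\rho_j^{n-p}\le\eta E_j\qquad\text{for some }j\in\{1,\dots,N\}.
\end{equation}
Assume the contrary. For $j<N$, \eqref{hopf} and \eqref{Ej} give $\lambda_N^p\rho_N^{n-p}\le CE_j\le C\lambda_j^p\rho_j^{n-p}/\eta$. Hence there is $N_0=N_0(n,p,\eta)$ such that $2\lambda_N\le c_*\lambda_j$ for $j\le N-N_0$. Set $f_j:=\lambda_j^{p-1}\rho_j^{n-p}$. Testing \eqref{eqV} with $\min\{v_N,k\}$ gives two expressions for the flux
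\begin{equation}\label{flux}
 \Phi(k):=\frac1k\int_{\{0<v_N<k\}}F^p(\nabla u)\,\dd x=\int\min\Big\{\frac{v_N}k,1\Big\}Vu^{p-1}\dd x .
\end{equation}

Let $j\le N-N_0$ and $\theta\in\Gamma_j$. By \eqref{hopf}, along the ray through $\theta$ the function $\min\{v_N,\lambda_N\}$ rises from $0$ to $\lambda_N$ within the depth $2\lambda_N\rho_j/(c_*\lambda_j)$. Its energy on that ray is therefore at least $\lambda_N(\lambda_j/\rho_j)^{p-1}/C$. The disjoint sets $\Gamma_j\setminus\bigcup_{i<j}\Gamma_i$ have measure at least $\frac23\mu(\Gamma_j)$. Consequently
\begin{equation}\label{fluxlow}
 \sum_{j\le N-N_0}f_j\le C\,\Phi(\lambda_N).
\end{equation}

For the reverse estimate, fix $j\le N-N_0$ and put $k_j:=\lambda_j-\lambda_N\ge\lambda_j/2\ge\lambda_N$. On $\{0<v_N<k_j\}$ we have $u<\lambda_j$ and $\nabla u=\nabla u_j$. Thus $\Phi(k_j)\le CE_j/\lambda_j\le Cf_j/\eta$. Moreover $|\{v_N>0\}|\le C\rho_N^n/\eta$ by \eqref{Ej}. Using \eqref{flux} and \eqref{lamsmall}, we find
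\[
 \Phi(\lambda_N)-\Phi(k_j)\le\int_{\{0<v_N<k_j\}}Vu^{p-1}\dd x\le\frac{C4^{nN}}\eta\big(\rho_j^p+\e^{p/n}\big)f_j\le f_j,
\]
provided that $\e$ and $L$ are small. Taking the $j$ which minimizes $f_j$ and using \eqref{fluxlow}, we obtain $N-N_0\le C/\eta$. This is false for large $N$, and \eqref{goodcut} follows.

\medskip\noindent\emph{Step 3: conclusion.} Fix $j$ as in \eqref{goodcut} and drop the index from $v_j,\lambda_j,\rho_j,E_j$. By Hardy's inequality along rays and \eqref{local}, $\int_{\{h<\rho\}}w^p\le C\rho^p$. Hence
\begin{equation}\label{split}
 \cI[u]\ge\int G_v^p+E-C\rho^p .
\end{equation}
By \eqref{Ej} and \eqref{goodcut}, $\lambda^p|\{v>0\}|^{1/q}\le C(\lambda^p\rho^{n-p})^{p/n}E^{1/q}\le C\eta^{p/n}E$. So Lemma~\ref{lem-def}(i) gives
\begin{equation}\label{ped}
 \int G_v^p\ge\sS\Big(\int_{\{v>0\}}w^{p^*}\Big)^{1/q}-C\eta^{p/n}E .
\end{equation}

It remains to estimate the mass in \eqref{ped}. The quantity $y:=\int_{\{h>\rho\}}Kw^{p^*}$ satisfies $y\le\eta$, and $y^{1/q}\le CE$ by \eqref{global} applied to $u_j$. Thus $y\le C\eta^{p/n}E$. Since $1\ge(1+h)K$,
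\[
 \int_{\{h<\rho\}}w^{p^*}\ge1-y+d(\eta-y).
\]
By \eqref{Ej} and \eqref{lamsmall}, the set $\{h<\rho,\ v=0\}$ contributes at most $C\lambda^{p^*-p}\rho^pE\le C\eta^{p/n}E$ to this integral. Therefore
\[
 \int_{\{v>0\}}w^{p^*}\ge1+\eta d-C\eta^{p/n}E .
\]
We insert this in \eqref{ped} and \eqref{split}, using $(a-z)_+^{1/q}\ge a^{1/q}-z$ for $a\ge1$, $z\ge0$. The result is
\[
 \sS>\cI[u]\ge\sS(1+\eta d)^{1/q}+(1-C\eta^{p/n})E-C\rho^p .
\]
Here $C$ is independent of the parameters, and we fix $\eta$ so that $C\eta^{p/n}\le1$. Since $\rho\le C(N,\e)d$ and $p>1$, the right-hand side exceeds $\sS$ once $d$ is small, that is, for small $L$. This contradiction proves Theorem~\ref{small}.\qed

\section{Large scales: proof of Theorem~\ref{large}}\label{sec:large}

We prove a quantitative statement, which will be used again in Section~\ref{sec:unit}. Theorem~\ref{large} follows from it and from Lemma~\ref{lem-rad}, on taking $\delta=0$ and $b=\ell=\beta L$ with $L$ large.

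\begin{proposition}\label{prop-sym}
For every $\beta_0>0$ there is $\Theta_0>0$ with the following property. Let $\beta_0\le\beta\le b$, $\ell\ge0$, $t(s):=\max\{\ell+s,b\}$ and $0\le\delta\le\min\{1/(2Ap'),\,p/(8\beta)\}$. If
\[
 \Theta:=\frac1{p'b^2}\Big(1+\frac mb\log p\Big)^{1/\beta}\le\Theta_0,
\]
then the infimum of $\cI_\delta/\cN_{t^{-1-q}}$ equals its infimum $\Lambda$ over radial functions.
\end{proposition}

\begin{proof}
Suppose not, and put $K:=t^{-1-q}$. If $\Theta_0\le1/16$, then $p'b^2\ge16$ and $p'b\ge4$. Hence $\Lambda\le\sB\le4/p'\le b^\kappa\le\sS K(0)^{-1/q}$. Let $u$ and $c$ be given by Lemma~\ref{lem-min}. Then $p'\cI[u]\le2p'c\le8$. Set
\[
 \hat w:=\frac w{(8A(4+s))^{1/p}},\qquad Z(k):=\sup_{y\ge0}\int_{Q_y}\hat w^{kp^*}<\infty .
\]
By \eqref{local}, $Z(1)\le1$. Since $4+s\le(1+4/\beta_0)t$ and $q-1\le1/\beta_0$,
\[
 V:=cKw^{p^*-p}\le C(\beta_0)\,\Theta\,\hat w^{p^*-p}\le\e_*\hat w^{p^*-p}
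\]
for small $\Theta_0$, where $\e_*\le1$ is an absolute constant chosen below. We first bound $\hat w$ by Moser's iteration, and then symmetrize.

\medskip\noindent\emph{Step 1: there is an absolute $C_1$ such that $\hat w\le e^H$, where $H:=C_1m(1+\log p)$.} Let $k\ge1$, $\alpha:=p(k-1)$ and $\omega:=e^{-|s-y|/4}(8A(4+s))^{-k}$, so that $|\omega'|\le k\omega/2$. Testing \eqref{EL} with $\omega w^\alpha u$ gives
\[
 \int\omega w^\alpha\big[(1+\alpha)G^p-(\alpha+\tfrac k2)G^{p-1}w\big]\le\int\omega w^{kp}(2+V).
\]
We have $\alpha+\frac k2\le(\alpha+\frac12)(1+\frac1{2p})$, and $G^{p-1}(G-z)\ge-z^p/p$ for $z\ge0$. So the bracket is at least $\frac12G^p-2kw^p$. On the other hand, $\tilde u:=e^s\omega^{1/p}w^k$ satisfies
\[
 G_{\tilde u}^p\le\omega w^\alpha\big(kG+(k-1+\tfrac k{2p})w\big)^p\le2k^{2p}\omega w^\alpha(G^p+w^p),
\]
where we used $2k-1\le k^2$. The Sobolev inequality for $\tilde u$ now gives, with an absolute $C_0\ge1$,
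\begin{equation}\label{moser}
 Z(k)^{1/q}\le C_0k^{3p}\sup_{y\ge0}\int_{Q_y}\hat w^{kp}\big(1+\e_*\hat w^{p^*-p}\big).
\end{equation}

Set $k_j:=1+q^j/p$, and note that $k_0^{3p}\le e^3$. We have $\hat w^{k_0p}\le\e_*\hat w^{k_0p+p^*-p}+\e_*^{-2\beta}$. By H\"older's inequality and $Z(1)\le1$, we also have $\int_{Q_y}\hat w^{k_0p+p^*-p}\le Z(k_0)^{1/q}$. With $\e_*:=(4e^3C_0)^{-1}$, \eqref{moser} therefore gives $\frac1q\log Z(k_0)\le Cm$.

For $j\ge1$ we have $k_jp+p^*-p=k_{j-1}p^*$. So $Z_j:=\max\{1,Z(k_j)\}$ satisfies $Z_j\le(3C_0k_j^{3p}Z_{j-1})^q$. Since $k_jp^*=p^*+q^{j+1}$,
\[
 \log\sup\hat w\le\liminf_{j\to\infty}\frac{\log Z_j}{q^{j+1}}
 \le Cm+\sum_{j\ge1}q^{-j}\Big(\log(3C_0)+3p\log\big(1+q^j/p\big)\Big).
\]
Here $\sum_{j\ge1} q^{-j}=\beta$. Using $\log(1+z)\le\min\{z,\sqrt z\}$, $\log q\ge1/m$ and $1-q^{-1/2}\ge1/(2m)$, we also get $\sum_{j\ge1} pq^{-j}\log(1+q^j/p)\le m\log p+2m$. This completes Step 1.

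\medskip\noindent\emph{Step 2: symmetrization.} We show that
\[
 \Psi[u]:=\int(1+P)w^p+c\int Kw^{p^*}
\]
satisfies $\Psi[u]\le\Psi[u^\star]$. The argument is the layer-cake proof of the rearrangement inequality for supermodular integrands \cite{CZR}, restricted to the region allowed by Step 1. For $0<\lambda<\sup u$ let $\{u^\star>\lambda\}=\{s>\sigma\}$, and put $\xi:=\lambda^pe^{-p\sigma}$ and
\[
 g_1(s):=(1+P(s))e^{p(s-\sigma)/\beta},\qquad g_2(s):=qc\,\xi^{q-1}t(s)^{-1-q},\qquad g:=g_1+g_2 .
\]
Then
\[
 \Psi[u]=\beta p\int_0^{\sup u}\lambda^{p-1}e^{p\sigma/\beta}\int_{\{u>\lambda\}}g\,\dd x\,\dd\lambda,
\]
and the same formula holds for $u^\star$. It suffices to prove that $g\ge g(\sigma)$ on $\{s>\sigma\}$ and that $g\le g(\sigma)$ on $\{u>\lambda\}\cap\{s<\sigma\}$.

On both sets,
\begin{equation}\label{xi}
 \xi\le8A(4+s+H).
\end{equation}
Indeed, $\cI[u^\star]\le\cI[u]$, so \eqref{local} gives $\xi\le8A(1+\sigma)$. This settles the case $\sigma\le s+H$. If $\sigma>s+H$ and $u>\lambda$, then Step 1 gives $\xi\le e^{-p(\sigma-s)}w^p\le8A(4+s)$.

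From \eqref{xi}, $c\le4/p'$ and $m/b\le q$ we deduce that $g_2\le C(\beta_0)\Theta$ on both sets. Furthermore,
\[
 0\le-g_2'\le\frac{1+q}\beta\,g_2,\qquad g_1'\ge\frac p{2\beta}\,e^{p(s-\sigma)/\beta},
\]
because $t\ge\beta$ and $|P'|\le p/(2\beta)$. For small $\Theta_0$ it follows that $g'\ge0$ on $\{s>\sigma\}$. On the second set we obtain
\[
 g_2(s)-g_2(\sigma)\le C(\beta_0)\Theta\min\Big\{1,\frac{\sigma-s}\beta\Big\}\le\frac14\min\Big\{1,\frac{\sigma-s}\beta\Big\}\le g_1(\sigma)-g_1(s).
\]
Thus $\Psi[u]\le\Psi[u^\star]$.

It follows that $\int G_{u^\star}^p\le\int G^p=\Psi[u]\le\Psi[u^\star]$, that is, $\cI_\delta[u^\star]\le c\,\cN_K[u^\star]^q$. Since $K$ is nondecreasing in $r$, we have $\cN_K[u^\star]\le\cN_K[u]=1$. Hence $\cI_\delta[u^\star]\le c\,\cN_K[u^\star]$, which contradicts $c<\Lambda$.
\end{proof}

\section{The unit scale: proof of Theorem~\ref{unit}}\label{sec:unit}

Now $L=1$, and the weight is $(\beta+s)^{-1-q}$. Two cases follow at once from Proposition~\ref{prop-sym} with $\beta_0=1/3$, $\delta=0$ and $b=\ell=\beta$, for which $\Theta=(1+q\log p)^{1/\beta}/(p'\beta^2)$. If $p\le3/2$, then $\beta\ge1/3$ and $\Theta\le243/p'$, which settles $p$ close to $1$. If $\beta\ge\max\{\beta_1,\frac14\log p\}$ with a large absolute $\beta_1$, then $\Theta\le9/\beta^2\le\Theta_0$.

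If $n=p(1+\beta)$ is large and the last condition fails, then $p$ is large and $\beta\le\frac14\log p$. This case is treated in \S\ref{ssec:largep}, and it fixes $n_0$. For each of the finitely many remaining dimensions, $p$ close to $n$ is treated in \S\ref{ssec:ptn}.

\subsection{The case of $p$ close to $n$}\label{ssec:ptn}

Fix $n$, let $p\ge3/2$, and let $C$ depend only on $n$. Put $\tau:=-\log r=s/\beta$ and $K:=(1+\tau)^{-1-q}$. We prove that $\cI\ge\sS\cN_K$ for small $\beta$.

Let $N:=100A$ and $\beta\le1/N$. For $\tau>N$ we have $K\le(2/N)^q(1+s)^{-1-q}$, so \eqref{global} gives
\begin{equation}\label{farn}
 \sS\,\cN_{2K\one_{\{\tau>N\}}}\le\tfrac12\cI .
\end{equation}
Let $\tau_1:=N+1$, $\tau_2:=N+3$ and $\Sigma_i:=\{|\tau-\tau_i|<1\}$. Define $K_i$ to be $0$ on $\Sigma_i$, $2K$ on the other annulus, and $K$ elsewhere. Then $K=\frac12(K_1+K_2)$ and $K_i\le\min\{1,2K\}$. It suffices to prove $\cI[u]\ge\sS\cN_{K_i}[u]$ for $i=1,2$.

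Since $K_i=0$ on $\Sigma_i$, we may replace $u$ by a nonnegative minimizer of $\cI$ among the functions equal to $u$ outside $\Sigma_i$. It exists by \eqref{local}, and it solves $-\Delta_{p,F}u=\beta^pr^{-p}u^{p-1}$ in $\Sigma_i$. By Harnack's inequality,
\[
 \lambda:=\max_{\{\tau=\tau_i\}}u\le C\min_{\{\tau=\tau_i\}}u .
\]
Put $v:=(u-\lambda)_+\one_{\{\tau<\tau_i\}}$ and $\bar u:=u-v$. We apply to $\bar u$ the bound $M(y)\le y^{p-1}\int_{\{s<y\}}G^p$ with $y=\beta\tau_i$, and then \eqref{local}. This gives
\[
 \lambda^p\le C\beta^{p-1}\cI[\bar u].
\]
The function $\lambda\mapsto\|v+\lambda\|^p_{L^{p^*}(\uw)}$ is convex. Comparing its value at $\lambda$ with its values at $0$ and $2\lambda$, and using Lemma~\ref{lem-def}(i), we get
\[
 \sS\,\cN_{\one_{\{\tau<\tau_i\}}}[u]\le\int G_v^p-\tfrac12\cD[v]+C\lambda^p .
\]
By Lemma~\ref{lem-def}(ii), $\beta\int v^p\dd x=\int w_{v^\star}^pe^{-ps/\beta}\le C\beta\cD[v]$. Hence $\int_{\{\tau<\tau_i\}}w^p\le C\beta(\lambda^p+\cD[v])$. For small $\beta$ these estimates yield
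\[
 \cI[u]\ge\int G_v^p+\cI[\bar u]-\int_{\{\tau<\tau_i\}}w^p\ge\sS\,\cN_{\one_{\{\tau<\tau_i\}}}[u]+\tfrac12\cI[\bar u].
\]
By \eqref{farn} for $\bar u$, the right-hand side is at least $\sS\cN_{K_i}[u]$.

\subsection{The case of large $p$}\label{ssec:largep}

Let $p$ be large and $\beta\le b:=\frac14\log p$. From now on $C$ is absolute, and $o(1)$ tends to zero as $p\to\infty$, uniformly in $\beta$. Set
\[
 \ell:=\min\{\beta,\tfrac9{10}\},\qquad K:=(\ell+s)^{-1-q},\qquad c:=\min\{\sB,\sS\ell^\kappa\}.
\]
Since $0.81\,e/2>1.05$, Lemma~\ref{lem-const} shows that for large $p$
\begin{equation}\label{gap}
 \sS\ell^\kappa\ge1.05\,\sB\qquad\text{if }\beta\ge\tfrac9{10}.
\end{equation}
It is therefore enough to prove $\cI\ge c\,\cN_K$. We first obtain a stronger inequality near the origin, and then join it to the Sobolev inequality by slowly varying cutoffs.

\medskip\noindent\emph{Step 1: the inequality near the origin.} Let $\beta_0:=1/(64A)$ and $\delta_0:=\beta_0/4$. We claim that
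\begin{equation}\label{far}
 \cI[u]\ge c\,\cN_{K_*}[u]+\delta_0\int\frac{w^p}{(1+s)^4},\qquad K_*:=\big(1+\delta_0s^{\delta_0-\kappa}\big)^qK\one_{\{s>b\}} .
\end{equation}
If $\beta\le\beta_0$, then $c\le4\beta_0$ and $K_*\le8^q(1+s)^{-1-q}$, so \eqref{far} follows from \eqref{global}. If $\beta>\beta_0$, apply Proposition~\ref{prop-sym} with $t=\max\{s+\beta_0/2,b\}$ and $\delta=\delta_0$. Here $\Theta\le(1+4m)^{1/\beta}/b^2=o(1)$, and the radial infimum is at least $\sB$ by Lemma~\ref{lem-rad}(ii). For $s>b$ we have $(\ell+s)/t\ge1+\delta_0/s$, and $\kappa\ge1+\delta_0$. Thus $t^{-1-q}\ge K_*$, and \eqref{far} follows.

\medskip\noindent\emph{Step 2: the cutoffs.} Let $0<\e\le\gamma\le1/5$ be absolute constants, to be chosen, and define
\[
 \omega:=(1+\e s)^{-\kappa}e^{-\e(s-b)_+},\qquad\eta_1^p:=\omega\,(1-\gamma\min\{s,1\}),\qquad\eta_2^p:=1-\omega .
\]
Let $u\ge0$ be Lipschitz with compact support in $\uw$. Put $u_i:=\eta_iu$, with associated functions $w_i$ and $G_i$, and set
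\[
 D:=\int G_1^p-c\,\ell^{-\kappa}\cN_1[u_1]\ \ge\ \cD[u_1]\ \ge\ 0 .
\]
For $s\le b$ we have $\eta_1^p\ge(1+s)^{-\kappa}$, so $\ell^{-1-q}\eta_1^{p^*}\ge K$. For $s>b$ and large $p$ we have $\omega\le\e^{-2}s^{-\kappa}\le\frac12\delta_0s^{\delta_0-\kappa}$, so $\eta_2^{p^*}K_*\ge K$. Applying \eqref{far} to $u_2$, we obtain
\begin{equation}\label{glue}
 \cI[u]\ge c\,\cN_K[u]+D+\delta_0\int\frac{w_2^p}{(1+s)^4}-\mathcal E,
 \qquad\mathcal E:=\int\big(G_1^p+G_2^p-G^p+\omega w^p\big).
\end{equation}

To estimate $\mathcal E$, let $\zeta_i:=|(\eta_i^p)'|/\eta_i^p$. Since $|\omega'|\le3\e\omega$, we have $\zeta_1\le1$. Since $\omega$ is convex on $[0,b]$ and $\omega\le1/2$ beyond $b$, we have $\zeta_2\le\max\{1,1/s\}$. By \eqref{basic},
\[
 G_i^p\le\eta_i^p(G+\zeta_iw/p)^p\le\eta_i^pG^p+e\,|(\eta_i^p)'|\big(G^{p-1}w+\zeta_i^{p-1}w^p\big).
\]
Therefore
\begin{equation}\label{err}
 \mathcal E\le C\gamma\int_{\{s<1\}}\big(G^{p-1}w+s^{1-p}w^p\big)+(C\e-\gamma)\int_{\{s>1\}}\omega G^p+C\int\omega w^p .
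\end{equation}

Let $Y:=\int_{\{s<1\}}G^{p-1}w$. Along each ray, \eqref{basic} gives
\[
 w^{p'}(s)\le p'\int_0^se^{-p'(s-\sigma)}\big(G^{p-1}w\big)^{1/(p-1)}\dd\sigma .
\]
Hardy's and H\"older's inequalities with exponent $p-1\ge2$ then yield
\begin{equation}\label{opial}
 \int_{\{s<1\}}s^{1-p}w^p\le\Big(\frac p{p-2}\Big)^{p-1}Y\le9Y,\qquad
 w^p(s)\le2\big(1-e^{-p's}\big)^{p-2}\int_0^sG^{p-1}w\,\dd\sigma .
\end{equation}
For $s\le2b$ we have $(1-e^{-p's})^{p-2}\le\exp(-(p-2)p^{-3/4})=o(1)/b$. As $\omega$ is decreasing and $G^{p-1}w\le G^p+w^p$, it follows that
\[
 \int_{\{s<2b\}}\omega w^p\le o(1)\Big(Y+\int_{\{s>1\}}\omega G^p\Big).
\]
For $s\ge2b$ we have $\omega\le e^{-\e s/2}\le o(1)\,\eta_2^p(1+s)^{-4}$. Given $\gamma$, choose $\e$ with $C\e\le\gamma/2$ in \eqref{err}, and then take $p$ large. We arrive at
\begin{equation}\label{err2}
 \mathcal E\le C\gamma Y+\delta_0\int\frac{w_2^p}{(1+s)^4}.
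\end{equation}

\medskip\noindent\emph{Step 3: $Y\le CD$.} Put $Y_1:=\int_{\{s<1\}}G_1^{p-1}w_1$. On $\{s<1\}$ we have $G\le\eta_1^{-1}(G_1+w_1/p)$ and $\eta_1^p\ge1/4$. Together with \eqref{opial} for $u_1$, this gives $Y\le CY_1$.

If $\beta\ge9/10$, then H\"older's inequality, $\cI[u_1]\ge0$ and \eqref{gap} give $Y_1\le\int G_1^p\le21D$.

If $\beta<9/10$, let $\lambda(\cdot)$ and $E(\cdot)$ be as in Lemma~\ref{lem-def}(ii) for $v=u_1$. For $j\ge0$ put $\Sigma_j:=\{\lambda(j)<u_1\le\lambda(j+1)\}\cap\{s<1\}$. We have $e^{-ps}\dd\nu=\beta r^{-p}\dd x$ and $|\Sigma_j|\le e^{-nj/\beta}/n$, while $r^{-p}\le e^{p/\beta}$ on $\Sigma_j$ and $\nu(\Sigma_0)\le1$. Hence
\[
 \int_{\Sigma_j}w_1^p\le\lambda(j+1)^p\,e^{-pj-p(j-1)_+/\beta}\le e^{p-p(j-1)_+/\beta}E(j+1).
\]
By H\"older's inequality on each $\Sigma_j$ and Lemma~\ref{lem-def}(ii), as soon as $p'\le1.1$,
\[
 Y_1\le\sum_{j\ge0}e^{1-(j-1)_+/\beta}E(j+1)\le C\,\cD[u_1]\sum_{j\ge0}e^{(p'-10/9)j}\le CD .
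\]

Thus $Y\le CD$ in both cases, with $C$ independent of $\gamma$ and $\e$. For small $\gamma$, \eqref{glue} and \eqref{err2} give $\cI[u]\ge c\,\cN_K[u]$. This completes the proof of Theorem~\ref{unit}.\qed

\end{document}
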